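# Sharp asymptotics for the sequential metric dimension of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target is hidden at a node of a known graph, and a query at a node returns its distance to the target. The sequential metric dimension (SMD) and the metric dimension (MD) are the numbers of adaptive and non-adaptive queries needed to find it. We determine both to first order in $\mathcal G(N,p)$ whenever $Np\gg\log N(\log\log N)^2$ and $N(1-p)\to\infty$. This closes the gaps left by Bollobás, Mitsche and Prałat and by Ódor and Thiran, and disproves the conjectures of the latter about them. In a sequence of windows it pays to query a node and then its neighbours. There the SMD is smaller than the MD by a factor of up to two, and the published lower bound on the SMD is incorrect. The lower limit on $Np$ is sharp for our formulas. Below it, down to $(1+\epsilon)\log N$, the MD is asymptotic to the value of an explicit linear program, and the SMD has the same order.

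## 1. Introduction

Suppose that an infection crosses one edge of a network per unit of time, starting at a known time from an unknown node. A sensor then measures its distance to the source. The number of sensors needed to identify the source [13] is a classical parameter, due to Slater [12] and to Harary and Melter [7].

**Definition 1.1** (MD). A set $R$ of nodes of a connected graph is *resolving* if the vectors $(d(z,v))_{z\in R}$ are different for different nodes $v$. The *metric dimension* is the least size of a resolving set.

If each sensor may be placed after reading the earlier ones, we obtain the SMD [11, 2]. How much does this adaptivity help in a random graph?

Bollobás, Mitsche and Prałat [3] found the order of the MD of $\mathcal G(N,p)$ for $Np\gg\log^5N$. Their bounds match when the MD is $N^{o(1)}$, and otherwise differ by a factor of up to two. Ódor and Thiran [10] gave bounds for the SMD with a similar gap. They conjectured that their upper bound is the truth, and that adaptivity gives no first-order gain unless some power of $Np$ has order $N$. Recently Díaz, Hartle and Moore [4] bounded the MD for $(1+\epsilon)\log N\le Np\le\log^5N$, with gaps ranging from a constant to a power of $\log N$. Related searches on random graphs use ball queries [9] or a moving target [5].

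Several of our tools come from this work. The expansion estimates extend those of [3, 4]. Random resolving sets appear in [1, 3]. Lower bounds obtained by always giving the most likely answer appear in [3, 10]. The MAX-GAIN algorithm and the use of reserved nodes are taken from [10]. Our formula for the MD is the analogue of the formula $\log(Np)/p$ for the domination number [6]. The main new ingredients are a strategy that queries stars, an adversary that matches it, and an analysis of landmarks and targets of atypical degree.

Section 2 summarizes the results. Section 3 treats binary answers as a warmup, and Section 4 proves the expansion properties. Section 5 contains the main results, and Section 6 lists what remains open. The proof for the sparsest graphs is in the appendix.

## 2. Problem Statement and Summary of Results

### 2.1. Problem Statement

We use the two-player formulation of [10]. Player 1 queries a node $z$ and Player 2 answers with a number. The *candidates* are the nodes $v$ for which every answer so far equals $d(z,v)$, and Player 2 must keep at least one candidate.

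**Definition 2.1** (SMD, SMDP). $\mathrm{SMD}(G)$ is the least number of queries with which Player 1 can force a single candidate. $\mathrm{SMDP}(G)$ is the same number for deterministic polynomial-time strategies.

Write $S(v,j)$ and $B(v,j)$ for the nodes at distance exactly $j$ and at most $j$ from $v$. Write $\Gamma(\cdot)$ and $\Gamma[\cdot]$ for open and closed neighbourhoods.

**Definition 2.2** (parameters). Let $\delta=Np$. If $p=o(1)$, let $i\ge1$ be the largest integer with $\delta^i=o(N)$, and let $c=\delta^{i+1}/N$. Passing to subsequences, either $c=\Theta(1)$ or $c\to\infty$. In the second case put
$$\sigma=e^{-c}+\frac c\delta,\qquad L=\log(N\sigma),\qquad \Psi(r)=\sigma r+\Big\lfloor\frac r\delta\Big\rfloor\log\delta,$$
and let $r^*$ be the least real $r\ge0$ with $\Psi(r)\ge L$.

Here $\sigma$ is the probability that two nodes are not at distance $i+1$. Since $\delta e^{-c}+c\ge1+\log\delta$ and $\delta^{2i}=\Omega(N)$, we have
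$$\sigma\delta\ge\max(c,\log\delta),\qquad \tfrac12\log N-O(1)\le L\le\log N,\qquad \frac L{2\sigma}\le r^*\le\frac L\sigma. \tag{2.1}$$

Throughout, $\epsilon>0$ is a small constant. We use Chernoff's bounds [8, Chapter 2]. In particular, let $Y$ be hypergeometric or a sum of independent indicators, with mean $\mu$. Then $\mathbb P(Y\le\mu/2)\le e^{-\mu/8}$, and $Y=\mu+O(\sqrt{\mu\log N}+\log N)$ with probability $1-O(N^{-10})$. For a sum of independent indicators, also $\mathbb P(Y\ge k)\le(e\mu/k)^k$.

### 2.2. Summary of Results

The central case of our main result, Theorem 5.1, is the following.

**Theorem 2.3.** *Let $\delta\gg\log N(\log\log N)^2$, $p=o(1)$ and $c\to\infty$. Then a.a.s.*
$$\mathrm{MD}\sim L/\sigma,\qquad \mathrm{SMD}\sim\mathrm{SMDP}\sim r^*.$$

In this case the bounds stated in [10] place the SMD between $L/\sigma$ and $(\log N)/\sigma$, and the second value is conjectured there. Both can be too large. For example, if $\delta=(\frac12N\log N)^{1/3}$, then
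$$\mathrm{SMD}\sim\delta,\qquad \mathrm{MD}\sim L/\sigma\sim\tfrac43\delta,\qquad (\log N)/\sigma\sim2\delta.$$

The floor in $\Psi$ has a simple origin. A typical query removes a fraction $\sigma$ of the candidates. But if $w$ answers $i+1$, then one of its roughly $\delta$ neighbours must answer $i$. That forced answer divides the number of candidates by a further factor of about $\delta$.

Theorem 5.2 covers $\delta\ge(1+\epsilon_0)\log N$, where the degrees of the queries and of the target begin to matter.

## 3. Warmup: Binary Answers

We begin with a version of the birthday problem. It replaces the use of Suen's inequality in [3].

**Lemma 3.1.** *Give each of $m$ objects at most one label, independently, with label $s$ having probability at least $\pi_s$ and with the same law for all objects. If $m^2\sum_s\pi_s^2\ge N^\epsilon$, then two objects share a label with probability at least $1-2^{-\lfloor N^{\epsilon/4}\rfloor}$.*

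*Proof.* We may take $\pi_s$ to be the exact probabilities. Let $q=\sum\pi_s^2$, and form $\lfloor N^{\epsilon/4}\rfloor$ disjoint groups of the largest possible common size $k$. The number of coinciding pairs in a group has mean $\lambda=\binom k2q\to\infty$. Its variance is at most $\lambda+k^3\sum\pi_s^3\le\lambda+(k^2q)^{3/2}=o(\lambda^2)$. So each group independently contains a coincidence with probability at least $1/2$. ∎

The algorithm MAX-GAIN makes the query that minimizes the largest possible number of remaining candidates. It always removes at least one candidate, because querying a candidate does.

Fix a set $\mathcal I$ of distances and let $X(v)=\{z:d(z,v)\in\mathcal I\}$. For a candidate set $T$, let $\phi(z)$ be the fraction of $v\in T$ with $z\in X(v)$. Querying $z$ leaves at most $\max(\phi(z),1-\phi(z))|T|$ candidates. For a uniformly random $z$,
$$\mathbb E\phi=\frac1{N|T|}\sum_{v\in T}|X(v)|,\qquad \mathbb E\phi^2=\frac1{N|T|^2}\sum_{u,v\in T}|X(u)\cap X(v)|. \tag{3.1}$$

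**Lemma 3.2.** *Suppose that the following estimates hold uniformly over distinct nodes $u,v$.*

*(a) Let $|X(v)|\sim\pi N$ and $|X(u)\cap X(v)|\sim\pi^2N$, with $\pi$ bounded away from $0$ and $1$. Then*
$$\mathrm{SMDP}\le\frac{(1+o(1))\log N}{-\log\max(\pi,1-\pi)},\qquad \mathrm{MD}\le\frac{(2+o(1))\log N}{-\log(\pi^2+(1-\pi)^2)}.$$

*(b) Let $|X(v)|\sim\sigma N$ and $|X(u)\cap X(v)|=o(\sigma N)$, where $\sigma\to0$ and $L=\log(N\sigma)=\Omega(\log N)$. Then $\mathrm{MD}\le(1+o(1))L/\sigma$. From any $t\ge1/\sigma$ candidates, MAX-GAIN finishes within $(1+o(1))\log(\sigma t)/\sigma+O(1/\sigma)$ queries.*

*Proof.* (a) While $|T|\ge\log\log N$, (3.1) shows that $\phi$ has mean $\pi+o(1)$ and variance $o(1)$. So some query has $\phi=\pi+o(1)$, which gives the first bound. A random query fails to separate a given pair with probability at most $\pi^2+(1-\pi)^2+o(1)$. The second bound follows by a union bound.

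(b) While $|T|\ge1/\sigma$, (3.1) gives $\mathbb E\,\phi(1-\phi)\ge(1-o(1))\sigma$. So MAX-GAIN removes a fraction at least $(1-o(1))\sigma$ of the candidates at each step. The last $1/\sigma$ candidates cost at most one query each.

For the MD, sample $r=\lceil(1+\epsilon)L/\sigma\rceil$ independent uniform nodes, and fix a small $\lambda>0$. Call $v$ *poor* if fewer than $\lambda L$ samples lie in $X(v)$. If $\lambda$ is small enough, this has probability at most
$$\lambda^{-\lambda L}\big(1-(1-\lambda-o(1))\sigma\big)^r\le e^{-L}.$$
So we expect at most $1/\sigma$ poor nodes. If $v$ is not poor and is not separated from $u$, then at least $\lambda L$ samples lie in $X(u)\cap X(v)$. The expected number of samples there is $o(L)$, so this has probability $N^{-\omega(1)}$. Some sample together with $O(1/\sigma)$ further nodes is therefore resolving. ∎

**Proposition 3.3.** *If $q=1-p\to0$ and $Nq\to\infty$, then a.a.s. $\mathrm{SMD}\sim\mathrm{SMDP}\sim\mathrm{MD}\sim\log(Nq)/q$.*

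*Proof.* Put $L=\log(Nq)$, and let $R$ consist of the first $r=\lceil(1+\epsilon)L/q\rceil$ nodes. The expected number of other nodes with at most one non-neighbour in $R$ is $O(NLe^{-qr})=o(r)$. The expected number of pairs with the same set of at least two non-neighbours in $R$ is at most
$$N^2r^2q^4(1-2q+2q^2)^{r-2}=O\big(L^2e^{-(2\epsilon-o(1))L}\big)=o(1).$$
Adding the nodes of the first kind to $R$ gives a resolving set, found in polynomial time.

Now let $r=\lfloor(1-\epsilon)L/q\rfloor$. The number of common neighbours of a given $r$-set is binomial, with mean at least $e^{\epsilon L/2}/q$. There are at most $(eN/r)^r\le e^{L^2/q}$ such sets. So a.a.s. each of them has two common neighbours, and Player 2 survives $r$ queries by always answering $1$. ∎

## 4. Expansion Properties of $\mathcal G(N,p)$

In this section $p=o(1)$ and $\delta\ge(1+\epsilon_0)\log N$ for a constant $\epsilon_0>0$. Implicit constants may depend on $\epsilon$ and $\epsilon_0$.

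We often expose part of the graph and then use a size estimate already known to hold a.a.s. The estimate is always determined by the exposed pairs, and we discard the outcomes that violate it. All these outcomes lie in one event of probability $o(1)$, so they do not enter our union bounds.

Put $\xi=\delta^{-1/2}+c/\delta$. Let $\kappa=1$ if $\delta\le\log^{10}N$, and $\kappa=\log N$ otherwise. Define
$$K(\ell)=\begin{cases}1&\text{if }\delta^\ell\le N^{1-\epsilon/5},\\ \log N+\delta^\ell/N&\text{otherwise.}\end{cases}$$
A sum of independent indicators with mean $O(\delta^\ell/N)$ is $O(K(\ell))$ with probability $1-O(N^{-10})$. Also,
$$\text{if }\ell\le(1-\epsilon/4)i+10,\text{ then }K(\ell)\le\kappa+\delta^\ell/N,\text{ and }K(\ell)=1\text{ when }\kappa=1. \tag{4.1}$$

**Lemma 4.1** (cf. [3, 4]). *A.a.s. the following hold for every node $v$.*

*(a) We have $\deg v=\Theta(\delta)$ and $\deg v=\delta+O(\sqrt{\delta\log N})$. The neighbours of $v$ have average degree $(1+o(1))\delta$.*

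*(b) For $1\le j\le i$, $|S(v,j)|=(1+O(\xi))\deg(v)\,\delta^{j-1}$.*

*(c) If $c\delta\gg\log N$, the diameter is at most $i+2$.*

*Proof.* Part (a) follows from Chernoff's bounds. For the lower bound on the degrees, use
$$\mathbb P(\deg v\le x\delta)=O\big(e^{-\delta(x\log x-x+1)}\big)$$
with a small constant $x$. For the average degree, first condition on $\Gamma(v)$.

Given $B(v,j)$ with $1\le j<i$, the size of $S(v,j+1)$ is binomial with mean $(1+O(\delta^{j+1}/N))\,\delta|S(v,j)|$. Its relative deviation is $O(\sqrt{\log N/\delta^{j+1}})$. These errors sum to $O(\xi)$, which proves (b).

If $B(u,1)$ and $B(v,i)$ are disjoint, then there is no edge between $S(u,1)$ and $S(v,i)$ with probability $e^{-\Omega(c\delta)}=o(N^{-2})$. This proves (c). ∎

Next we count the places where the searches from two nodes first meet. Let $C_m(a,z,s)$ be the set of $y\in S(a,m)\cap B(z,s)$ that have a neighbour in $S(a,m-1)\setminus B(z,s-1)$. Balls of negative radius are empty.

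**Lemma 4.2.** *A.a.s. the following hold for all nodes $a,z$.*

*(a) For $1\le m\le i$ and $0\le s\le i$, $|C_m(a,z,s)|=O(K(m+s))$.*

*(b) For $z\ne a$ and $\ell\le i$, at most $O(K(\ell+1))$ neighbours of $a$ are within distance $\ell$ of $z$ in $G-a$.*

*(c) For $\ell<i$, at most $O(K(\ell+2))$ neighbours of $a$ are within distance $\ell$ of another neighbour of $a$ in $G-a$.*

*Proof.* (a) The case $s=0$ is trivial. Otherwise expose all pairs meeting $B(a,m-2)\cup B(z,s-2)$. This determines the disjoint sets
$$Y=S(a,m-1)\setminus B(z,s-1),\qquad Y'=S(z,s-1)\setminus B(a,m-2).$$
A node of $C_m(a,z,s)$ is of one of two kinds. Either it lies in $Y'$ and has an edge to $Y$, or it lies outside $B(a,m-1)\cup B(z,s-1)$ and has edges to both $Y$ and $Y'$. These events use unexposed pairs and are independent for different nodes. Their probabilities sum to at most $|Y||Y'|(p+Np^2)=O(\delta^{m+s}/N)$.

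For (b) and (c), expose $G-a$, whose balls of radius $\ell$ have size $O(\delta^\ell)$. The count in (b) is binomial with mean $O(\delta^{\ell+1}/N)$. For (c), condition on $\deg a$ and draw the neighbours in random order. Each is within distance $\ell$ of an earlier one with conditional probability $O(\delta^{\ell+1}/N)$. So this happens $O(K(\ell+2))$ times. The same bound for the reverse order completes the proof. ∎

**Corollary 4.3.** *A.a.s. the following holds. Let $1\le j\le i$, $j'\le i$, $j'-j\le i/2$ and $d(a,z)>j'-j$. Let $t\in\{1,2,3\}$. Then all but*
$$O\big(\delta^j(\kappa\delta^{-t}+\delta^{j'}/N)\big)$$
*nodes of $S(a,j)\cap B(z,j')$ lie in $S(y,j-m)$ for some $1\le m<t$ and some $y\in S(a,m)\cap B(z,j'-j+m)$. In particular,*
$$|B(u,j)\cap B(v,j)|=O\big(\delta^{j-1}(\kappa+c)\big)\qquad(u\ne v,\ 1\le j\le i). \tag{4.2}$$

*Proof.* Take a geodesic $a=y_0,\dots,y_j$ ending in the intersection, and put $s_m=j'-j+m$. Let $m$ be the first index with $d(z,y_m)\le s_m$. Then $m\ge1$, $y_m\in C_m(a,z,s_m)$ and $y_j\in S(y_m,j-m)$. So a given $m$ accounts for $O(K(m+s_m)\delta^{j-m})$ nodes.

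Use (4.1) for $m=t$, and $K(\ell)\le\log N+\delta^\ell/N$ for $m>t$. The resulting sums are geometric, and $\log N\le\delta$ gives the claim. For (4.2), take $t=1$. ∎

For the rest of the section, assume $\delta\gg\log N(\log\log N)^2$, or just $\delta\gg\log N$ if $c=\Theta(1)$. Along a subsequence we can then choose $\zeta\to0$ with
$$\zeta\gg\sqrt{\kappa\log N/\delta}+c/\delta,\qquad\text{and}\qquad c\zeta\to0\ \text{ if }c\le2\log\delta.$$
Define $\sigma=e^{-c}+c/\delta$ also when $c=\Theta(1)$. Then
$$|S(v,j)|=(1+O(\zeta))\delta^j\quad(j\le i),\qquad e^{-(1+O(\zeta))c}=e^{-c}+o(\sigma). \tag{4.3}$$
When $c>2\log\delta$, the second estimate holds because both exponentials are $o(1/\delta)$.

From now on let $Z(v)=V\setminus B(v,i+1)$ and $X(v)=V\setminus S(v,i+1)$.

**Lemma 4.4.** *A.a.s., for all $u\ne v$, we have $|Z(v)|=Ne^{-c}+o(\sigma N)$. If $c=\Theta(1)$, then $|Z(u)\cap Z(v)|\sim e^{-2c}N$. If $c\to\infty$, then*
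$$|X(v)|\sim\sigma N,\qquad |X(u)\cap X(v)|=O\big((\xi+e^{-c/2})\sigma N\big).$$

*Proof.* Given $B(v,i)$, the size of $Z(v)$ is binomial with $N-o(N)$ trials and success probability $(1-p)^{|S(v,i)|}$. Since $\sigma N=\Omega(\sqrt N)$, (4.3) gives the estimates for $Z(v)$ and $X(v)$.

Now expose the pairs meeting $B(u,i-1)\cup B(v,i-1)$. By (4.2), the two balls of radius $i$ share $O(\xi\delta^i)$ nodes. A node outside both balls therefore lies in $Z(u)\cap Z(v)$ with probability $e^{-(2+o(1))c}$, independently of the others. A node of $S(u,i)\setminus B(v,i)$ lies in $Z(v)$ only if it has no edge to $S(v,i)\setminus B(u,i)$. These events are independent and have probability at most $e^{-c/2}$. Chernoff's bounds, and the symmetry between $u$ and $v$, finish the proof. ∎

## 5. Main Results

**Theorem 5.1.** *Let $\delta\gg\log N(\log\log N)^2$ and $N(1-p)\to\infty$. A.a.s. $G\sim\mathcal G(N,p)$ satisfies $\mathrm{SMDP}\sim\mathrm{SMD}$ and the following.*

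*(i) Suppose that $p$ is bounded away from $0$ and $1$, and put $\pi=1-p$. Or suppose that $p=o(1)$ and $c=\Theta(1)$, and put $\pi=e^{-c}$. Then*
$$\mathrm{SMD}\sim\frac{\log N}{-\log\max(\pi,1-\pi)},\qquad \mathrm{MD}\sim\frac{2\log N}{-\log(\pi^2+(1-\pi)^2)}.$$
*Here $\delta\gg\log N$ suffices.*

*(ii) If $q=1-p\to0$, then $\mathrm{SMD}\sim\mathrm{MD}\sim\log(Nq)/q$.*

*(iii) If $p=o(1)$ and $c\to\infty$, then $\mathrm{MD}\sim L/\sigma$ and $\mathrm{SMD}\sim r^*$.*

Every sequence $p(N)$ in this range has a subsequence in one of the three cases. Part (i) is due to [3, 10] for $\delta\gg\log^5N$, and part (ii) is Proposition 3.3.

For smaller $\delta$, let
$$h(x)=\log N-\delta(x\log x-x+1),\qquad J=[\alpha,\beta]=\{x>0:h(x)\ge0\}.$$
About $e^{h(x)}$ nodes have degree $x\delta$. Define
$$\psi(s)=\begin{cases}-\frac12\log\big(e^{-2cs}+(1-e^{-cs})^2\big)&\text{if }c=\Theta(1),\\ e^{-cs}+cs/\delta&\text{if }c\to\infty.\end{cases}$$
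Taking the infimum over finite measures $\mu$ on $J$, put
$$\rho=\inf\Big\{\mu(J):\int_J\psi(xy)\,d\mu(y)\ge h(x)\text{ for all }x\in J\Big\}.$$

**Theorem 5.2.** *Let $(1+\epsilon_0)\log N\le\delta\le\log^2N$. Then a.a.s. $\mathrm{MD}\sim\rho$ and $\mathrm{SMD}=\Theta(\rho)$. If $c\to\infty$ and $c/\log\delta$ tends to $0$ or to $\infty$, then $\mathrm{SMD}\sim\rho$.*

**Remark 5.3.** The condition on $\delta$ in Theorem 5.1 is sharp. Let $\delta=\Theta(\log N(\log\log N)^2)$ and $c\sim\frac12\log\delta$, so that $w=c\sqrt{2\log N/\delta}=\Theta(1)$. For $x=1+s\sqrt{2\log N/\delta}$ in $J$, we have $h(x)=(1-s^2+o(1))\log N$ and $\psi(x\alpha)\ge e^{-c+w(1-s)+o(1)}$. A point mass at $\alpha$ gives
$$\rho\le\Big(\max_{|s|\le1}(1-s^2)e^{-w(1-s)}+o(1)\Big)e^c\log N.$$
The maximum is bounded away from $1$, whereas $L/\sigma\sim r^*\sim e^c\log N$.

**Remark 5.4.** Let $\delta=b\log N$ and $c\sim t\log\delta$, with constants $b>1$ and $t>0$. Then both dimensions equal $(\log N)^{1+\min(1,t\alpha\beta)+o(1)}$. For the upper bound use a point mass at $\alpha$, and for the lower bound take $x$ close to $\beta$. The bounds of [4] left a gap in this exponent.

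### 5.1. Connection with the Bounds of Ódor and Thiran

The conjecture $\mathrm{SMD}\sim(\log N)/\sigma$ fails whenever $\sigma\le N^{-\Omega(1)}$.

In case (iii), the ratio $\mathrm{SMD}/\mathrm{MD}$ tends to $1$ if $\sigma\delta\gg\log\delta$ or $L/\sigma\le(1+o(1))\delta$. If $\sigma\delta=O(\log\delta)$ and $L/\sigma\ge(1+\Omega(1))\delta$, the ratio stays bounded away from $1$. For $\delta=N^{o(1)}$ it equals
$$\frac{\sigma\delta}{\sigma\delta+\log\delta}+o(1),$$
which tends to $1/2$ when $c=\log\delta$.

In these windows the lower bound $L/\sigma$ of [10] fails. Its proof [10, Section 6.4] lets a surviving candidate attach to any node of $S(w,i)$, for each query $w$. If all neighbours of $w$ are also queried and answer $i+1$, then none of those nodes is available. We do not use that proof.

### 5.2. Proof of Theorem 5.1, Part (i)

For constant $p$, put $i=0$. The diameter is at most $i+2$ a.a.s. The upper bounds follow from Lemma 3.2(a) applied to the sets $Z(v)$. Its hypothesis is Lemma 4.4, or Chernoff's bound if $i=0$.

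For the lower bounds, fix $R$ with $|R|=r=O(\log N)$, and expose the pairs meeting $\bigcup_{z\in R}B(z,i-1)$. Let
$$P_z=S(z,i)\setminus\bigcup_{z'\in R\setminus\{z\}}B(z',i).$$
By (4.2), $|P_z|\sim\delta^i$. Outside the balls of radius $i$ there are $(1-o(1))N$ nodes. Label each of them by its vector of distances to $R$, truncated at $i+2$. These labels are independent and identically distributed.

A node receives the label $s\in\{i+1,i+2\}^R$ if it has an edge to $P_z$ whenever $s_z=i+1$, and no edge to $S(z,i)$ whenever $s_z=i+2$. So a label with $k$ entries equal to $i+2$ has probability at least $e^{-o(r)}\pi^k(1-\pi)^{r-k}$.

Let $r$ be $1-\epsilon$ times the claimed SMD. Then the likelier of the two constant labels is expected $N^{\epsilon-o(1)}$ times. By Chernoff's bound and a union bound over the $N^r$ sets $R$, Player 2 survives with a constant answer.

Let $r$ be $1-\epsilon$ times the claimed MD. Then Lemma 3.1 and the same union bound show that no $R$ is resolving. ∎

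### 5.3. Proof of Theorem 5.1, Part (iii), Upper Bound

Lemmas 3.2(b) and 4.4 bound both the MD and the SMDP by $(1+o(1))L/\sigma$. This equals $(1+o(1))r^*$ if $\sigma\delta\gg\log\delta$ or $L/\sigma<\delta$. We may therefore assume
$$\sigma\delta=O(\log\delta),\qquad \sigma\delta\le L. \tag{5.1}$$
Then $c=O(\log\delta)$ and $e^{-c}=O(\log\delta/\delta)$. Lemma 4.4 gives $|X(u)\cap X(v)|\le\delta^{-1/3}\sigma N$.

Let $\Delta=(1+o(1))\delta$, with $\Delta\ge\delta$, be an upper bound on the degrees. Identify $V$ with $\{1,\dots,N\}$, and list each neighbourhood in increasing order. Every $w\in S(v,i+1)$ has a neighbour in $X(v)$. Let $j(v,w)$ be the position of the first one.

**Lemma 5.5.** *A.a.s., for every $v$,*
$$\sum_{w\in S(v,i+1)}e^{\sigma j(v,w)}\le N\delta^{2\epsilon}.$$

*Proof.* It suffices to show that, for each $0\le j\le\Delta$, at most $Ne^{-\sigma j}\delta^\epsilon$ nodes $w$ have $j(v,w)>j$. Summation by parts then bounds the sum by $N+2\sigma\Delta N\delta^\epsilon$.

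Fix a constant $\lambda>0$ with $4\lambda\sigma\delta\le\epsilon\log\delta$. The claim is trivial for $j<\lambda\delta$. Otherwise choose a multiple $t$ of $\lambda$ with $j-2\lambda\delta\le t\delta\le j-\lambda\delta$, and let $V_t=\{1,\dots,\lfloor tN\rfloor\}$.

Every node has $(t+o(1))\delta\le j$ neighbours in $V_t$. So $j(v,w)>j$ implies that $w$ has no neighbour in $X(v)\cap V_t$. By symmetry, $S(v,i)$ and $Z(v)$ are uniformly distributed in $V\setminus\{v\}$ given their sizes. Hence
$$|S(v,i)\cap V_t|+|Z(v)\cap V_t|=(t+o(1))\sigma N.$$

Expose $B(v,i)$, and then the remaining pairs meeting $S(v,i)$. The number of nodes outside $B(v,i)$ with no edge to $S(v,i)\cap V_t$ is binomial. The pairs between $S(v,i+1)$ and $Z(v)$ are still unexposed. So each such node in $S(v,i+1)$ independently avoids $Z(v)\cap V_t$ with probability $(1-p)^{|Z(v)\cap V_t|}$. Two applications of Chernoff's bound leave
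$$O\big(Ne^{-(t-o(1))\sigma\delta}+\log N\big)$$
nodes. By (5.1), $Ne^{-\sigma j}\ge\delta^{1-o(1)}$, so this is at most $Ne^{-\sigma j}\delta^\epsilon$. ∎

Let $T$ be a candidate set with $|T|>\delta$, and define $\phi$ as in Section 3. For a node $w$ with neighbours $u_1<u_2<\cdots$, put
$$T_j=\{v\in T\cap S(w,i+1):j(v,w)=j\}.$$
By Lemma 5.5, the average of $\sum_je^{\sigma j}|T_j|$ over all $w$ is at most $\delta^{2\epsilon}|T|$. By (3.1), the average of $\sum_{u\in\Gamma[w]}\phi(u)^2$ is $O(\sigma\delta^{2/3})=o(\delta^{-1/4})$. So some $w$ satisfies
$$\sum_je^{\sigma j}|T_j|\le3\delta^{2\epsilon}|T|,\qquad \max_{u\in\Gamma[w]}\phi(u)\le\delta^{-1/8}. \tag{5.2}$$
Call $j$ *large* if $e^{\sigma j}|T_j|>\delta^{3\epsilon-1}|T|$. At most $3\delta^{1-\epsilon}$ indices are large.

**Algorithm 1** (star search).

1. Find the first $w$ that satisfies (5.2) for the current candidate set.
2. Query $w$, then the $u_j$ with $j$ large, then the other $u_j$ in order. At the first answer different from $i+1$, end the round and return to step 1.
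3. As soon as at most $\delta$ candidates remain, even in the middle of a round, switch to MAX-GAIN.

This runs in polynomial time. Every round ends, because a node and all its neighbours cannot have the same positive distance to the target.

A round that ends at $w$ or at a large index multiplies $|T|$ by at most $\delta^{-1/8}$. A round that ends at any other index $j$ leaves a subset of $T_j$, so it multiplies $|T|$ by at most $e^{-\sigma j}\delta^{3\epsilon-1}$. There are thus $O(\log N/\log\delta)=O(r^*/\delta)$ rounds. The centres and large indices cost $o(r^*)$ queries in total. By Lemma 3.2(b), so does step 3.

Consider the moment before the last query of step 2. Suppose that $m$ rounds have ended at indices $j_1,\dots,j_m$ that are not large. Suppose that the current round has passed index $j_0$ in its ordered part, with $j_0=0$ if that part has not begun. Put $s=j_0+\dots+j_m$. The algorithm makes at most $s+o(r^*)$ queries in all.

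By (5.2), the current round has multiplied $|T|$ by at most $3\delta^{2\epsilon}e^{-\sigma j_0}$. Hence
$$\delta<3\delta^{2\epsilon}Ne^{-\sigma s}\delta^{-(1-3\epsilon)m}.$$
Since $s<(m+1)\Delta$, $\log(N/\delta)\le L$ and $(m+1)\log\delta=O(L)$, we obtain
$$\Psi(s\delta/\Delta)\le\sigma s+m\log\delta\le(1+O(\epsilon))L,$$
with an absolute implicit constant. As $\Psi(r^*+x)\ge L+\sigma x$, (2.1) gives $s\le(1+O(\epsilon))r^*$. ∎

### 5.4. Proof of Theorem 5.1, Part (iii), Lower Bound

Player 2 answers $i+1$ by default. Just before a shorter distance would be forced, Player 2 commits to one more step of a geodesic. We show that each commitment costs Player 1 almost a whole neighbourhood of queries, and we then count the surviving candidates.

Lemmas 5.7 and 5.9 need only $\delta\ge(1+\epsilon_0)\log N$. Let $\delta_0=\Omega(\delta)$ be a number that a.a.s. bounds all degrees from below. Let $r=O(\delta\log N/c)$, put $M=\lfloor r/((1-2\epsilon)\delta_0)\rfloor$, and assume
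$$2M\le(1-\epsilon/4)i. \tag{5.3}$$
If $M\ge1$, then $c=O(\log N)$ and $2M+1\le i$. So (4.1) gives $K(\ell)=O(\kappa)$ for $\ell\le2M+2$. Also $M\kappa=o(\delta)$, because $M\le\log N/\log\delta$.

**Definition 5.6.** Let $R$ be a set of nodes with values $g(z)\le i+1$. A neighbour $y$ of $a$ is *$k$-blocked* by $z\in R$ if
$$d(y,z)\le g(z)-k\le d(a,z).$$
The node $a$ is *crowded* if, for some $k\ge i+1-M$, more than $(1-\epsilon)\deg a$ of its neighbours are $k$-blocked.

**Lemma 5.7.** *A.a.s., for every $R$ with $|R|\le r$ and every $g$, at most $M$ nodes are crowded.*

*Proof.* If $M=0$, blocked neighbours belong to $R$, and the claim is clear. Otherwise suppose that $M+1$ nodes are crowded, and fix a suitable $k$ for each. Let $a$ be one of them. Call $y\in\Gamma(a)$ *special* if, in $G-a$, it is within distance $2M$ of another neighbour of $a$, or within distance $2M+1$ of another of the chosen nodes. By Lemma 4.2(b) and (c), $a$ has $O(M\kappa)=o(\delta)$ special neighbours.

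Suppose that one $z$ blocks two different pairs $(a,y)$ and $(a',y')$. Let $P$ and $P'$ be geodesics from $z$ to $y$ and to $y'$. Both have length at most $M$. Since $d(y,z)\le d(a,z)$, the path $P$ avoids $a$. Likewise $P'$ avoids $a'$. There are three cases.

- If $a=a'$, then $P\cup P'$ shows that $y$ is special.
- If $a\ne a'$ and $P'$ contains $a$, then $P'$ shows that $y'$ is special for $a'$.
- Otherwise $P\cup P'$ and the edge $y'a'$ show that $y$ is special for $a$.

So the blocked pairs that are not special have distinct blockers. This gives $|R|\ge(M+1)(1-2\epsilon)\delta_0>r$, a contradiction. ∎

**Definition 5.8.** An *$M$-position* is a triple $(R,g,A)$, where $A\subseteq R$ and $g:R\to\{i+1-M,\dots,i+1\}$, with the following properties.

- $|g(z)-g(z')|\le d(z,z')$ for all $z,z'\in R$.
- $\sum_{a\in A}(i+1-g(a))\le M$.
- Each $a\in A$ has at least $(\epsilon/2)\deg a$ neighbours that are not $g(a)$-blocked.

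A node $v$ *fits* the position if $d(z,v)\ge g(z)$ for all $z\in R$, with equality on $A$.

**Lemma 5.9.** *A.a.s. Player 2 can answer any $r$ queries so that the following holds. There is an $M$-position $(R,g,A)$, with $R$ containing the queries and $|R|\le r+M$, such that every node that fits it is consistent with all the answers.*

*Proof.* If $M=0$, answer $i+1$ throughout and let $A=R$ be the set of queries. Now let $M\ge1$.

Player 2 maintains a $1$-Lipschitz function $g:V\to\mathbb Z$, initially equal to $i+1$, and answers a query $z$ with $g(z)$. Blocking refers to the queries made so far. A *minimum* is a node with no neighbour of smaller value. Player 2 keeps the following invariant: every minimum $a$ has at most $(1-\epsilon)\deg a$ neighbours that are $g(a)$-blocked.

A new query $z$ blocks only neighbours in $C_1(a,z,g(z)-g(a))$, of which there are $O(\kappa)$. Suppose that a minimum $a$ now violates the invariant. It still has $\epsilon\deg a-O(\kappa)>M$ unblocked neighbours. By Lemma 5.7, one of them, say $y$, is not crowded. Player 2 *moves* from $a$ to $y$, replacing $g$ by
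$$\min\big(g,\ g(a)-1+d(y,\cdot)\big).$$
This is repeated while some minimum violates the invariant.

The Lipschitz property gives $g(z)-g(a)\le d(a,z)$ for every query $z$. Since $y$ is unblocked, $d(y,z)>g(z)-g(a)$. So a move changes no earlier answer. After it, $a$ is no longer a minimum, and the only minimum that is new or has a new value is $y$.

After $m\le M$ moves we have $g\ge i+1-m$. A node from which we then move is crowded, and it stays crowded. It is never chosen as a later $y$, so it never becomes a minimum again. The nodes from which we move are therefore distinct, and Lemma 5.7 allows at most $M$ moves. In particular $g\ge i+1-M$ throughout, and each chosen $y$ satisfies the invariant because it is not crowded.

At the end, let $A$ consist of the minima that were queried or have value at most $i$. Each move increases the sum of $i+1-g$ over all minima by at most one. So this sum is at most $M$. Let $R$ consist of the queries together with $A$. We have added at most $M$ nodes, and they block $O(M\kappa)=o(\delta)$ further neighbours of each $a\in A$. Thus $(R,g,A)$ is an $M$-position.

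From any query $z$, a path along which $g$ decreases leads to some $a\in A$ with $d(z,a)+g(a)\le g(z)$. So $d(z,v)=g(z)$ for every $v$ that fits. ∎

We return to the hypotheses of Theorem 5.1(iii). We first record that a.a.s. every $R$ with $|R|\le r\le L/\sigma$ satisfies
$$\sum_{a:\,|\Gamma(a)\cap R|>\zeta\delta}|\Gamma(a)\cap R|\le2r. \tag{5.4}$$
Indeed, by Lemma 4.2(a) two nodes have $O(\kappa+c)$ common neighbours, and
$$r(\kappa+c)=O(\delta\kappa\log N)=o(\zeta^2\delta^2).$$
Take any $m\le\lceil2r/(\zeta\delta)\rceil$ of the nodes in the sum. Each shares only $o(\zeta\delta)$ neighbours with the others, so their terms add up to at most $(1+o(1))r$. This rules out $m=\lceil2r/(\zeta\delta)\rceil$, so the same bound applies to the whole sum.

**Lemma 5.10.** *Let $r$ and $M$ be any parameters that satisfy (5.3) and $\sigma r+M\log\delta\le(1-\epsilon/2)L$. A.a.s. every $M$-position with $|R|\le r$ is fitted by at least $N^{\epsilon/5}$ nodes.*

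*Proof.* Fix $(R,g,A)$, and put
$$F=\bigcup_{z\in R}B(z,g(z)-2),\qquad U=V\setminus\Gamma[F],\qquad D_a=S(a,g(a)-1)\setminus F.$$
A node of $U$ that has a neighbour in every $D_a$, $a\in A$, fits the position.

First expose the pairs meeting $\bigcup_zB(z,g(z)-3)$. This determines $F$. We have $|F|\le(1+o(1))r\delta^{i-1}=o(N)$, because $r\le\delta\log N/c$. Next expose the remaining pairs meeting $F$. Then $|U|$ is binomial, with mean at least
$$(N-|F|)(1-p)^{|F|}\ge Ne^{-rc/\delta-o(L)}. \tag{5.5}$$
The sets $D_a$ are now determined, and the pairs between them and $U$ are unexposed.

Let $b_a$ be the number of $g(a)$-blocked neighbours of $a$. Apply Corollary 4.3 to each $z\in R$, with $j=g(a)-1$, $j'=g(z)-2$ and $t=2$. The exceptional nodes number
$$O\big(r\delta^{j-2}(\kappa+c)\big)=O(\delta^{j-1}\kappa\log N)=O(\zeta\delta^j).$$
Every other node of $S(a,j)\cap F$ lies in $S(y,j-1)$ for a blocked neighbour $y$. Hence
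$$|D_a|\ge\big(1-b_a/\delta-O(\zeta)\big)\delta^{g(a)-1}\ge(\epsilon/3)\delta^{g(a)-1}.$$

Fix $v\in U$. If $g(a)\le i$, then $v$ has a neighbour in $D_a$ with probability at least $\delta^{g(a)-i-1}$, since $c\to\infty$. The product of these bounds is at least $\delta^{-M}$.

If $g(a)=i+1$, then $b_a\le|\Gamma(a)\cap R|$. The node $v$ has no neighbour in $D_a$ with probability at most
$$\exp\big(-c(1-b_a/\delta-O(\zeta))\big)=o(1).$$
By (4.3), this is at most $e^{-c}+o(\sigma)$ when $b_a\le\zeta\delta$. By convexity it is always at most $e^{-c}+o(\sigma)+2b_a/\delta$. By (5.4) and $\sigma\delta\to\infty$, these probabilities sum to at most $re^{-c}+o(L)$.

The events in question are increasing. By Harris's inequality [8, Chapter 2], $v$ has a neighbour in every $D_a$ with probability at least $\delta^{-M}e^{-re^{-c}-o(L)}$. This happens independently for different $v\in U$. Multiplying by (5.5) gives at least
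$$Ne^{-\sigma r-M\log\delta-o(L)}\ge e^{\epsilon L/2-o(L)}/\sigma\gg N^{\epsilon/5}/\sigma.$$
Two applications of Chernoff's bound give a failure probability of at most $\exp(-N^{\epsilon/5}/\sigma)$. There are only $\exp(O(\log^2N/\sigma))$ triples $(R,g,A)$. ∎

*Lower bound for the MD.* Let $|R|\le r=(1-\epsilon)L/\sigma$. Take $M=0$ and $g=i+1$. Let $A$ consist of the nodes of $R$ with at most $\delta/2$ neighbours in $R$. By (5.4), $|R\setminus A|\le4r/\delta=o(\log N)$.

At least $N^{\epsilon/5}$ nodes fit this position. The diameter is at most $i+2$, so these nodes have at most $2^{|R\setminus A|}=N^{o(1)}$ distance vectors. Hence $R$ is not resolving.

*Lower bound for the SMD.* Take $\delta_0=(1-o(1))\delta$, $r=\lfloor(1-4\epsilon)r^*\rfloor$ and $r'=(1-\epsilon)r^*$. Then $M\le\lfloor r'/\delta\rfloor$ and $r+M\le r'$. By the definition of $r^*$ and (2.1),
$$\sigma r'+M\log\delta\le\Psi(r')\le L-\epsilon\sigma r^*\le(1-\epsilon/2)L.$$

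We check (5.3), which is trivial if $M=0$. If $M\ge1$, then $\sigma\delta\le\log N$, so
$$L=\log(N/\delta)+\log(\sigma\delta)\le(1+o(1))\,i\log\delta.$$
Also $\sigma r'\ge M\sigma\delta\ge M\log\delta$. Thus $2M\log\delta\le(1-\epsilon/2)L$, which gives (5.3).

By Lemma 5.9, and Lemma 5.10 applied with $r'$, Player 2 still has $N^{\epsilon/5}$ candidates after $r$ queries. This completes the proof of Theorem 5.1. ∎

## 6. Discussion

Adaptivity helps in $\mathcal G(N,p)$ for two separate reasons. When $c=\Theta(1)$, an adaptive player has to isolate one candidate rather than separate all pairs. When $\sigma\delta=\Theta(\log\delta)$, an adaptive player can force an unlikely answer by exhausting a neighbourhood. The second effect has no counterpart for a matrix with independent entries.

Some cases remain open. For $\delta=O(\log N(\log\log N)^2)$, we determine only the order of the SMD when $c=\Theta(\log\delta)$. The same is true when $c=\Theta(1)$ and $\delta=\Theta(\log N)$. We do not treat $\delta=(1+o(1))\log N$, where the minimum degree is $o(\delta)$, or the case $N(1-p)=O(1)$.

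## Appendix A. Additional Proofs

We prove Theorem 5.2. Here $\kappa=1$ and $i\sim\log N/\log\delta$. Put $x_v=\deg(v)/\delta$ and $\theta=(\log N)^{-1/4}$.

The arguments of $\psi$ stay in a fixed compact subset of $(0,\infty)$. On it, $\psi=O(1)$, $\psi=\Omega(c/\delta)$ and $\psi\ge\log\delta/\delta$. Hence
$$\rho=\Omega(\log N),\qquad \rho=O\big(\delta\log N/\max(c,\log\delta)\big),$$
and $\rho=\Theta(\log N)$ if $c=\Theta(1)$. Moreover,
$$s'=s+O(\theta+\xi)\quad\text{implies}\quad \psi(s')\sim\psi(s)\ \text{ and }\ e^{-cs'}=e^{-cs}+o(\psi(s)). \tag{A.1}$$
Indeed, if $c\le\log^2\delta$ then $c(\theta+\xi)\to0$. Otherwise both exponentials are $o(1/\delta)$.

By Chernoff's and Markov's inequalities, a.a.s. $h(x_v)\ge-\theta\log N$ for all $v$, and at most $e^{h(x)}\log^3N$ nodes have any given degree $x\delta$. For $x$ with $h(x)\ge-\theta\log N$, let $x^\circ$ be a multiple of $1/\delta$ nearest to $1+(1-3\theta)(x-1)$. Since $h$ is concave with maximum $h(1)=\log N$,
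$$x^\circ=x+O(\theta),\qquad h(x^\circ)\ge\max\big(h(x)-O(1),\ \theta\log N\big). \tag{A.2}$$
Call $x$ *regular* if $x\delta$ is an integer and $h(x)\ge\theta\log N$.

### A.1. Proof of Theorem 5.2, Upper Bound

**Lemma A.1.** *A.a.s., for every regular $y$, there is a nonempty set $W_y$ with the following property. For all $u\ne v$, a uniform node of $W_y$ fails to separate $u$ and $v$ with probability at most*
$$\exp\big(-(1-o(1))(\psi(x_uy)+\psi(x_vy))\big).$$

*Proof.* Fix a set $W$ of $\lfloor N/\log^{10}N\rfloor$ nodes. A.a.s. all but $o(|W|)$ of them are isolated in $G[W]$. Let $W_y$ consist of the isolated ones that have degree $y\delta$ in $G$. Put $\pi_y=\mathbb P(\mathrm{Bin}(N-|W|,p)=y\delta)$. Then a.a.s.
$$|W_y|\sim|W|\pi_y=e^{h(y)-O(\log\log N)}.$$

Fix $u\ne v$. Expose $G[W]$ and the pairs meeting $B^-=B(u,i-2)\cup B(v,i-2)$. Let $W'$ be the set of isolated nodes of $G[W]$ outside $\Gamma[B^-]$. By symmetry and the hypergeometric bound, $|W'|\sim|W|$.

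Now expose all pairs not meeting $W'$. The nodes of $W'$ have independent $p$-random neighbourhoods in $V'=V\setminus(W\cup B^-)$. Since $|V'|=N(1-o(1/\delta))$, each has degree $y\delta$ with probability $(1+o(1))\pi_y$.

For $j\in\{i-1,i\}$, the set $B(u,j)\cap V'$ is already determined, and it has size $(1+O(\xi))x_u\delta^j$. By (4.2), it shares $O(\xi\delta^j)$ nodes with $B(v,j)$. A node $z\in W'$ is *near* $u$, meaning $d(z,u)=i$, exactly when $\Gamma(z)$ meets $B(u,i-1)$. It is *far* from $u$, meaning $d(z,u)\ge i+2$, exactly when $\Gamma(z)$ avoids $B(u,i)$.

Given $\deg z=y\delta$, the set $\Gamma(z)$ avoids a given set of $t=O(\delta^i)$ nodes of $V'$ with probability $\exp(-(1+O(\xi))y\delta t/N)$. We distinguish two cases.

Let $c=\Theta(1)$. Then being far from $u$ and being far from $v$ are asymptotically independent, with probabilities $e^{-cx_uy}+o(1)$ and $e^{-cx_vy}+o(1)$. By Cauchy–Schwarz, both or neither occur with probability at most $e^{-\psi(x_uy)-\psi(x_vy)}+o(1)$.

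Let $c\to\infty$. By (A.1), $z$ is near or far from $u$ with probability $(1+o(1))\psi(x_uy)$, and similarly for $v$. We bound the overlap of these two events:

- $z$ is near both with probability $O(\xi c/\delta)$;
- it is near one and far from the other with probability $O(e^{-\Omega(c)}c/\delta)$;
- it is far from both with probability $O(e^{-\Omega(c)}\psi(x_uy))$.

So $z$ separates $u$ and $v$ with probability at least $(1-o(1))(\psi(x_uy)+\psi(x_vy))$.

In both cases, the expected number of separating nodes of degree $y\delta$ in $W'$ is $e^{\Omega(\theta\log N)}$. Chernoff's bound and a union bound finish the proof. ∎

Let $\mu$ be feasible with $\mu(J)\le(1+\epsilon)\rho$. Split $J$ into $O(1/\theta)$ intervals $I$ of length at most $\theta$. For each, choose $y\in I$ and sample $\lceil(1+\epsilon)\mu(I)\rceil$ independent uniform nodes from $W_{y^\circ}$. This uses $(1+O(\epsilon))\rho$ nodes.

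By Lemma A.1, (A.1) and feasibility, the expected number of unseparated pairs is at most
$$\Big(\sum_ve^{-(1+\epsilon/2)h(x_v^\circ)}\Big)^2.$$
By (A.2), each of the $O(\delta)$ degrees contributes $O(e^{-\epsilon\theta\log N/2}\log^3N)$ to the sum. So the expectation tends to zero, and $\mathrm{SMD}\le\mathrm{MD}\le(1+o(1))\rho$. ∎

### A.2. Proof of Theorem 5.2, Lower Bound

**Choosing the degree of the target.** Let $|R|\le t\rho$, and let $t'>t$ be constants. The measure with mass $1/t'$ at each $x_z^\circ$, $z\in R$, has total mass below $\rho$, so it is infeasible. By (A.1) and (A.2), some regular $x$ satisfies
$$\sum_{z\in R}\psi(xx_z)\le(t'+o(1))h(x). \tag{A.3}$$

**Local sparsity.** By the first moment method, a.a.s. every set of $k\le\log^{10}N$ nodes spans at most $3k/2$ edges. Let $|R|=O(\rho)$, and let $Y$ consist of $R$ and all nodes with at least two neighbours in $R$. Then $2|Y\setminus R|\le\frac32|Y|$, so $|Y|\le4|R|$. It follows that
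$$\sum_{a\in R}|\Gamma(a)\cap Y|=O(|R|),\qquad \sum_{a\in R}|S(a,2)\cap\Gamma[R]|=O(|R|\delta). \tag{A.4}$$
For the second bound, count paths $ayw$ with $a\in R$ and $w\in\Gamma[R]$. Those with $y\in Y$ are handled by the first bound. Each of the others is determined by a directed edge inside $\Gamma[R]$.

**Disjoint stars.** Fix $R$ with $|R|=O(\rho)$, values $3\le g(z)\le i+1$, and a regular $x$. Put
$$F^-=\bigcup_{z\in R}B(z,g(z)-3),\qquad F=\Gamma[F^-].$$
Then $|F^-|=O(N/\delta)$ and
$$x\delta p|F^-|\le(1+o(1))\sum_{z\in R}cxx_z/\delta.$$
Expose the pairs meeting $F^-$. Except with probability $e^{-\sqrt N}$,
$$N-|F|\ge(1-O(1/\delta))Ne^{-p|F^-|}=\Omega(N).$$

Choose $Q\subseteq V\setminus F$ of size $\lfloor N/\log^{10}N\rfloor$ and expose $G[Q]$. Except with probability $e^{-\sqrt N}$, at least half of its nodes are isolated. Expose the pairs at these isolated nodes, one node at a time. Accept a node as a *centre* if it has exactly $x\delta$ neighbours, and none of them lies in $F$ or is a neighbour of an earlier centre. Call these neighbours its *leaves*.

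There are always at least $N'=N-|F|-O(N/\log^8N)$ available leaves. So each node is accepted with conditional probability at least
$$\binom{N'}{x\delta}p^{x\delta}(1-p)^N=\frac1Ne^{h(x)-O(\log\delta)}\Big(\frac{N'}N\Big)^{x\delta}.$$
Except with probability $e^{-\Omega(m)}$, we obtain $m$ disjoint stars, where
$$\log m=h(x)-(1+o(1))\sum_{z\in R}cxx_z/\delta-O(\log\log N). \tag{A.5}$$
Every centre $v$ satisfies $d(z,v)\ge g(z)$ for all $z\in R$. The pairs between the leaves and $V\setminus(F^-\cup Q)$ are unexposed.

All failure probabilities below are $\exp(-e^{\Omega(\theta\log N)})$. This suffices for a union bound over the $\exp(\log^{O(1)}N)$ choices of $(R,g,A,x)$.

**Counting the nodes that fit.** Let $(R,g,A)$ be an $M$-position with $M\le i/4$ and $|R|=O(\rho)$. For $a\in A$, put $j=g(a)-2$ and $D_a=S(a,j)\setminus F^-$. A centre fits the position if its leaves have an edge to every $D_a$.

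Apply Corollary 4.3 with $j'=g(z)-3$ and $t=2$. There are $O(\rho\delta^{j-2})=o(\delta^j)$ exceptional nodes. The unblocked neighbours of $a$ have total degree $\Omega(\delta^2)$. By Lemma 4.1(a) and (b), the blocked ones account for at most $|S(a,j)|-\Omega(\delta^j)$ nodes. So $|D_a|=\Omega(\delta^j)$.

If $g(a)=i+1$, apply the corollary also with $t=3$. There are now $O(\rho c\,\delta^{j-3})=O(\delta^{j-1})$ exceptional nodes. The other nodes of $S(a,j)\cap F^-$ are reached through $\Gamma(a)\cap R$ or through $S(a,2)\cap\Gamma[R]$. By (A.4),
$$|D_a|\ge(1-f_a-O(\xi))x_a\delta^{i-1},\qquad\text{where }f_a\ge0\text{ and }\sum_af_a=O(|R|/\delta).$$

**The case $c\to\infty$.** If $g(a)\le i$, a star has an edge to $D_a$ with probability at least $\delta^{g(a)-i-1}$. If $g(a)=i+1$, it has no such edge with probability $o(1)$. By convexity and (A.1), that probability is also at most $e^{-cxx_a}+o(\psi(xx_a))+2f_a$.

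Suppose that $x$ is regular and
$$\sum_{z\in R}\psi(xx_z)+M\log\delta\le(1-\epsilon)h(x). \tag{A.6}$$
Note that $|R|/\delta=o(\sum_z\psi(xx_z))$. By Harris's inequality, (A.5) and the independence of the stars, at least $e^{\epsilon h(x)/2}$ nodes fit.

For the MD, let $|R|\le(1-3\epsilon)\rho$. Take $M=0$ and $g=i+1$, and let $A$ consist of the nodes of $R$ with at most half of their neighbours in $R$. Then (A.3) gives (A.6). By (A.4), $|R\setminus A|=O(|R|/\delta)=o(h(x))$. The diameter is at most $i+2$, so two of the fitting nodes have the same distance vector.

For the SMD, let $r=\lfloor t\rho\rfloor$. We may assume that Player 1 makes $r$ distinct queries. In Lemma 5.9 we have $M=O(r/\delta)=O(ti)$ and
$$M\log\delta=O\Big(\sum_z\psi(xx_z)\Big).$$
For a small constant $t$, we get $M\le i/4$, and (A.3) gives (A.6). So $\mathrm{SMD}=\Omega(\rho)$.

If $c/\log\delta$ tends to $0$ or to $\infty$, then $\psi\gg\log\delta/\delta$ uniformly. Then $M=o(i)$ and $M\log\delta=o(\sum_z\psi(xx_z))$, so we may take $t=1-3\epsilon$.

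**The case $c=\Theta(1)$.** For the SMD, take $r=\lfloor t\log N\rfloor$ with $t$ small, so that $M=0$ in Lemma 5.9, and take $x=1^\circ$. There are $N^{1-o(1)}$ stars, and each has an edge to each $D_a$ with probability $\Omega(1)$. By Harris's inequality, $N^{1-O(t)}$ centres fit. So $\mathrm{SMD}=\Omega(\log N)$.

For the MD, let $|R|=r=\lfloor(1-3\epsilon)\rho\rfloor$ and $g=i+1$. Choose a regular $x$ with $\sum_z\psi(xx_z)\le(1-\epsilon)h(x)$. Then $h(x)=\Theta(\log N)$, and (A.5) gives $m=e^{h(x)-o(\log N)}$ stars.

Call $z\in R$ *good* if $|\Gamma(z)\cap Y|\le\sqrt\delta$, and *heavy* if $|\Gamma(z)\cap R|>\delta^{3/4}$. By (A.4), only $O(r/\sqrt\delta)$ queries are not good. This number is both $o(r)$ and $O(\sqrt\delta)$. So we can choose a good neighbour in $R$ for each heavy query.

Corollary 4.3 with $t=2$ gives two estimates. For good $z$, the set
$$P_z=S(z,i-1)\setminus\bigcup_{z'\in R\setminus\{z\}}B(z',i-1)$$
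has size $(1-o(1))x_z\delta^{i-1}$. For $z$ that is not heavy, $|S(z,i)\setminus F|=\Omega(\delta^i)$.

Let $V''$ consist of the nodes outside $F\cup Q$ that are not leaves, and expose the pairs between $F$ and $V''$. This determines $S(z,i)\cap V''$, which has size $\Omega(\delta^i)$ when $z$ is not heavy.

Consider the vectors $s\in\{i+1,i+2\}^R$ that equal $i+2$ on all queries that are not good, and $i+1$ on the chosen neighbours. Give a star the label $s$ if its leaves have

- no edge to $S(z,i-1)$ whenever $s_z=i+2$;
- an edge to $P_z$ whenever $s_z=i+1$;
- an edge to $S(z,i)\cap V''$ whenever $z$ is not heavy.

The centre then has distance vector $s$. For a heavy query, the upper bound $i+2$ comes from its chosen neighbour.

The labels are independent and identically distributed. The three conditions involve disjoint sets of pairs, and the third fails with probability at most $re^{-\Omega(\delta)}=o(1)$. So label $s$ has probability at least
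$$e^{-o(r)}\prod_{z:\,s_z=i+2}e^{-cxx_z}\prod_{z:\,s_z=i+1}\big(1-e^{-cxx_z}\big).$$
Only $o(r)$ coordinates of $s$ were fixed. Hence the squares of these probabilities sum to at least
$$q=\exp\Big(-2\sum_{z\in R}\psi(xx_z)-o(r)\Big),$$
and $m^2q\ge N^{\Omega(\epsilon)}$. By Lemma 3.1, two centres have the same distance vector, so $R$ is not resolving. This completes the proof of Theorem 5.2. ∎
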